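\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\N{{\mathbb{N}}}
\def\P{{\mathbb{P}}}
\def\E{{\mathbb{E}}}
\def\eps{{\varepsilon}}

\begin{document}

\title[A sharp depinning criterion]
{A sharp criterion for the non-existence of positive stationary solutions in the random obstacle model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Parabolic PDEs with random coefficients, random obstacles, depinning, heavy tails}
\subjclass{35R60, 35B09, 60K35, 82C44}

\begin{abstract}
We study a line that is driven by a constant force through obstacles of independent random strength $l$. A finite force was known to exclude nonnegative stationary solutions when $l$ has an exponential moment. We prove that such a force exists if and only if $\sup_r r^{3/2}\P(l>r)<\infty$, and we determine the critical force up to constants for every law of $l$. For large forces, the lower velocity of the interface is almost surely positive if and only if $\E\,l^{3/2}<\infty$. In that case stationary solutions of the Dirichlet problem grow at the optimal, quadratic rate. The proof steers a parabolic barrier through the obstacles along a H\"older path which avoids unfavourable regions on all scales.
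\end{abstract}

\maketitle

\section{Introduction}

Let an interface in the plane be given at time $t$ by the graph of a function $u(\cdot,t)$ which solves
\begin{equation}\label{eq}
u_t=u_{xx}-f(x,u)+F\quad\text{in }\R\times\R^+,\qquad u(x,0)=0.
\end{equation}
The constant $F>0$ is the driving force. The random field $f\ge0$ consists of obstacles which sit on a lattice and have independent strengths, distributed like a random variable $l$. This is the random obstacle model, a version of the quenched Edwards--Wilkinson equation. The interface is called pinned if it converges to a stationary solution. We ask for which laws of $l$ a finite force prevents this.

Coville, Dirr and Luckhaus \cite{CDL} proved that a finite force suffices if $l$ has exponential tails. They showed that stationary solutions on an interval of length about $2N$ with Dirichlet conditions lie, with high probability, above a triangle whose height is linear in $N$. Under the same hypothesis, Dondl and Scheutzow \cite{DS12} obtained a linear lower bound for the expected height, and hence $\limsup_{t\to\infty}u/t>0$. For a discretised equation they conjectured the same for the lower limit. Lattice models in higher dimension are treated in \cite{BT,DS17}, again with at least an exponential moment. For forced curvature flow with bounded coefficients see \cite{FI}.

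In the opposite direction, pinning at small force was established by Dirr, Dondl and Scheutzow \cite{DDS}. Dondl, Jesenko and Scheutzow \cite{DJS} found that a line is pinned by \emph{every} force if $\limsup_{r\to\infty}r^{3/2}\P(l>r)=\infty$. They work with Poisson positions and note that lattice positions behave alike. They also point out that the absence of this ``infinite pinning'' was known only under exponential moments.

The present paper closes the gap between these results: the condition of \cite{DJS} is necessary as well as sufficient. More precisely, the critical force $F_c$ satisfies
\[
1+F_c\asymp 1+\E\,l+\sup_{r>0}r^{3/4}\,\P(l>r)^{1/2},
\]
with constants that do not depend on the law of $l$. A slightly stronger condition, $\E\,l^{3/2}<\infty$, decides whether the motion at large force is almost surely ballistic.

The exponent can be guessed as follows. An obstacle of strength $k^2$ can bend the graph by a slope of order $k$. It then supports a parabolic arc of width $k/F$ and height $k^2/F$. A box of this size contains about $k^3\P(l>k^2)/F^2$ such obstacles. If $\P(l>r)\asymp r^{-3/2}$, this number is the same on every scale, so the losses on different scales cannot simply be added. We use instead that a steep graph crosses obstacles quickly and feels little force. Our barrier is essentially a rising parabola. At distance $R$ from its tip the slope is of order $FR$, so only obstacles of strength about $F^2R^2$ or more matter there. The tip can be steered so as to avoid these for all $R$ at once.

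Several ingredients are borrowed. The path of the tip comes from a recursion of the kind used for fractal percolation \cite{CCD}. The weight collected by a monotone curve is estimated level by level, as in Martin's work on greedy lattice animals \cite{Martin}. At a contact point we perturb the test function, as is customary for viscosity solutions. The lower bound on $F_c$ follows the scheme of \cite{DDS,DJS}, with single obstacles replaced by vertical runs of obstacles.

Section 2 contains the model and the results. In Section 3 we collect basic facts, construct local supersolutions and rescale the equation. Section 4 gives the deterministic barrier estimate, and Section 5 the probabilistic estimates. The theorems are deduced in Section 6.

\section{Results and Definitions}

\subsection{The random field $f$}

\begin{definition}[Random field]
Let $\Z^*:=\Z+1/2$ and $0<\delta<1/2$. Let $\phi\not\equiv0$ be a smooth function with $0\le\phi\le1$ and support in $[-\delta,\delta]^2$. Let $l(i,j)$, $(i,j)\in\Z\times\Z^*$, be independent copies of a random variable $l$ with values in $[0,\infty)$. We set
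\[
f(x,y):=\sum_{(i,j)\in\Z\times\Z^*}l(i,j)\,\phi(x-i,y-j).
\]
\end{definition}

The law of $l$ will enter through
\[
A:=\sup_{r>0}r^{3/4}\,\P(l>r)^{1/2},\qquad \Lambda:=\E\,l+A .
\]
Note that $A<\infty$ implies $\E\,l<\infty$. The letters $c$ and $C$ denote positive constants that may depend on $\phi$ and $\delta$, but never on $F$ or on the law of $l$.

By $u$ we mean the minimal nonnegative solution of \eqref{eq}. Lemma \ref{basic} shows that there is a deterministic $F_c\in[0,\infty]$ with the following properties. For $F<F_c$, almost surely $u$ converges to a nonnegative stationary solution. For $F>F_c$, almost surely no nonnegative stationary solution exists and $u\to\infty$ locally uniformly. The lemma also shows that
\[
V_-(F):=\liminf_{t\to\infty}\frac{u(x,t)}t,\qquad V_+(F):=\limsup_{t\to\infty}\frac{u(x,t)}t
\]
are almost surely constant, independent of $x$, and at most $F$.

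\subsection{Results}

\begin{theo}\label{main}
For every law of $l$,
\[
c\,(1+\Lambda)\le 1+F_c\le C\,(1+\Lambda).
\]
In particular, $F_c<\infty$ if and only if $\sup_{r>0}r^{3/2}\,\P(l>r)<\infty$.
\end{theo}

Next we consider the stationary Dirichlet problem
\begin{equation}\label{dir}
U''-f(x,U)+F=0\ \text{ in }(-N,N),\qquad U(\pm N)=0 .
\end{equation}

\begin{theo}\label{thmdir}
Let $F\ge C(1+\Lambda)$ and let $N\ge40$ be real. With probability at least $1-CA^2/F^2$, every nonnegative solution of \eqref{dir} satisfies
\begin{equation}\label{profile}
\frac{F}{1000}\,N(N-|x|)\le U(x)\le\frac F2\,(N^2-x^2)\qquad\text{on }[-N,N].
\end{equation}
If $\E\,l^{3/2}<\infty$, then almost surely this holds for all sufficiently large $N$.
\end{theo}

\begin{theo}\label{thmvel}
For each $\theta\in(0,1)$ there is a constant $C_\theta$, independent of the law of $l$, such that the following holds.
\begin{enumerate}
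\item If $F\ge C_\theta(1+\Lambda)$, then $V_+(F)\ge\theta F$, and for all $t\ge0$
\[
\P\big(u(0,t)\ge F(\theta t-2)\big)\ge1-C_\theta A^2/F^2 .
\]
\item If $\E\,l^{3/2}<\infty$ and $F\ge C_\theta(1+\Lambda)$, then $V_-(F)\ge\theta F$.
\item If $\E\,l^{3/2}=\infty$, then $V_-(F)=0$ for every $F>0$.
\end{enumerate}
\end{theo}

For example, if $\P(l>r)=r^{-3/2}$ for $r\ge1$ and $F$ is large, then the interface is not pinned, but $u(x,t)/t$ almost surely has no limit.

The criterion does not depend on the lattice. In the Poisson model of \cite{DDS,DJS} one takes $f(x,y)=\sum_i l_i\,\varphi(x-x_i,y-y_i)$. Here $\varphi\ge0$ is smooth, at least $1$ near the origin, and supported in the disc of radius $r_1$. The points $(x_i,y_i)$ form a homogeneous Poisson process on $\R\times[r_1,\infty)$, and the $l_i$ are positive and independent copies of $l$, independent of the points.

\begin{cor}\label{poisson}
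In the Poisson model, the interface is almost surely pinned for every $F$ if and only if $\limsup_{r\to\infty}r^{3/2}\,\P(l>r)=\infty$.
\end{cor}

\begin{remark}\hfill
\begin{enumerate}
\item In \cite{CDL} a term $g(x,u)\ge0$ is added to the right-hand side of \eqref{eq} in order to centre the field. By comparison, this preserves all our lower bounds on solutions. If $g$ is bounded, it changes $F_c$ by at most $\sup g$.
\item Theorem \ref{thmdir} replaces the fixed slope of the triangle in \cite{CDL} by a slope of order $FN$. It does not give the exponential bound of \cite{CDL} on the exceptional probability. For polynomial tails no such bound holds: by Lemma \ref{trap}, one obstacle of strength $CF^2N^2$ next to the origin keeps the minimal solution of order $FN$ or less at $x=0$, and arbitrarily far below $FN^2$.
\item If $\E\,l^{3/2}<\infty$, the motion is ballistic for $F\ge C(1+F_c)$. We do not prove that it is ballistic for all $F>F_c$, nor that $V_-=V_+$. Interfaces of higher dimension are not treated.
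\end{enumerate}
\end{remark}

\section{Auxiliary problems and traps}

\subsection{Existence and comparison}
Since $f$ is locally Lipschitz, the parabolic comparison principle holds on bounded intervals, also for weak supersolutions that are Lipschitz in $x$. Let $u^N$ solve \eqref{eq} on $(-N,N)$ with $u^N(\pm N,t)=0$.

As $f(x,0)=0$, zero is a subsolution, while $Ft$ and $F(N^2-x^2)/2$ are supersolutions. Hence $u^N$ exists for all times, lies between these functions, and is nondecreasing in $N$ and in $t$. By interior estimates, $u:=\lim_{N\to\infty}u^N$ solves \eqref{eq} classically, and $U_N:=\lim_{t\to\infty}u^N$ solves \eqref{dir}. By comparison, both are the minimal nonnegative solutions of their problems. Monotonicity in time gives
\begin{equation}\label{semi}
u_{xx}\ge f(x,u)-F\ge-F,
\end{equation}
and the same for $u^N$.

\begin{lem}\label{basic}
The numbers $F_c$ and $V_\pm(F)$ described in Section 2 exist.
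\end{lem}

\begin{proof}
By minimality, $u$ is covariant under integer shifts in $x$, and these act ergodically. Consider the events $\{\sup_t\min_{[i,i+1]}u(\cdot,t)<\infty\}$, $i\in\Z$. If they have probability zero, then almost surely $u\to\infty$ locally uniformly. In that case there is no nonnegative stationary solution, since it would dominate $u$.

Otherwise, almost surely infinitely many of them occur, for $i$ of either sign. As $u+Fx^2/2$ is convex in $x$, the function $u$ is then locally bounded, uniformly in $t$, and increases to a stationary solution. Since $u$ is nondecreasing in $F$, this dichotomy defines $F_c$.

From \eqref{semi} and $0\le u\le Ft$ we get $|u_x|\le F\sqrt{2t}$. Thus $V_\pm$ do not depend on $x$, and they are constant by ergodicity. (This last argument is as in \cite{DS12}.)
\end{proof}

\subsection{Traps}
Choose $x_*\in[-\delta,\delta]$ and $\delta_0\in(0,1)$ such that the Lipschitz function $\phi_0(y):=\min_{|x-x_*|\le\delta_0}\phi(x,y)$ has integral $c_0>0$. Put $C_1:=(2+1/\delta_0)/c_0$.

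\begin{definition}[Trap]
Let $k\ge1$ be an integer. A point $(i,p)\in\Z^2$ is a \emph{$k$-trap} if $\sum_{p<j<p+k}l(i,j)\ge C_1k^2$. The probability of this event is denoted by $\pi_k$.
\end{definition}

\begin{lem}\label{trap}
Let $(i,p)$ be a $k$-trap, $k\ge F$ and $\bar x:=i+x_*$. There are $\bar y\in[p,p+k]$ and a $C^{1,1}$ function $S$ on $\{|x-\bar x|\le k/F\}$ with $S''-f(x,S)+F\le0$ and
\[
\bar y+\tfrac k2\,(|x-\bar x|-1)_+\le S(x)\le\bar y+k|x-\bar x| .
\]
\end{lem}

\begin{proof}
Let $f_0(y):=\sum_jl(i,j)\phi_0(y-j)$, so that $f(x,y)\ge f_0(y)$ for $|x-\bar x|\le\delta_0$. Put $\lambda:=k/\delta_0$ and $G(y):=\int_p^y(f_0-F-\lambda)$. The choice of $C_1$ gives $G(p+k)\ge k^2/2$. Let $\bar y$ minimise $G$ on $[p,p+k]$. Then $e(y):=\int_{\bar y}^y(f_0-F)$ satisfies
\[
e(y)\ge\lambda(y-\bar y)\ \text{ on }[\bar y,p+k],\qquad e(p+k)\ge k^2/2 .
\]
Let $y_1>\bar y$ be the first point with $e(y_1)=k^2/2$. Then $y_1-\bar y\le k^2/(2\lambda)$.

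Solve $S''=f_0(S)-F$ with $S(\bar x)=\bar y$ and $S'(\bar x)=0$. We have $S''(\bar x)\ge\lambda$ and, as long as $S\le y_1$,
\[
2\lambda(S-\bar y)\le (S')^2=2e(S)\le k^2 .
\]
Hence $S$ increases and reaches $y_1$, with slope $k$, at a point $\bar x+s$ with $s\le\sqrt{2(y_1-\bar y)/\lambda}\le\delta_0$. Continue $S$ beyond this point as a $C^1$ function with $S''=-F$, and reflect it at $\bar x$. For $s\le z\le k/F$ we have $0\le S'(\bar x+z)\le k$ and $S(\bar x+z)\ge\bar y+k(z-s)/2$. The bounds follow.
\end{proof}

\subsection{The rescaled problem and light boxes}\label{rescale}
Let $F\ge1$. The function $v:=u^N/F$ satisfies
\begin{equation}\label{resc}
v_t=v_{xx}+1-\beta(x,v),\qquad v\ge0,\qquad v_{xx}\ge\beta(x,v)-1\ge-1,
\end{equation}
where $\beta(x,y):=f(x,Fy)/F$. Define the \emph{cells}
\[
Q(i,j):=[i-1,i+1]\times[(j-1)/F,(j+1)/F].
\]
Then
\begin{equation}\label{dom}
0\le\beta\le F^{-1}\sum_{i,j}l(i,j)\,\chi_{Q(i,j)} .
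\end{equation}
The cells are larger than necessary, for the sake of Corollary \ref{poisson}.

We fix $\gamma\in(0,1/10]$ and set
\begin{equation}\label{const}
d:=\frac12-\delta,\quad\kappa:=\frac{d\gamma}{300},\quad K:=\Big\lceil\frac{600}\kappa\Big\rceil,\quad\eps:=\frac{\gamma^2}{100K^2},\quad L_m:=K^m .
\end{equation}
In particular $K\ge\max(400,2/d,\gamma^{-1/2})$. For $m\ge0$ we use the distance
\[
d_m\big((x,y),(x',y')\big):=\max\big(|x-x'|/L_m,\ |y-y'|/L_m^2\big),
\]
whose closed balls are the boxes $B_m(z,a):=\{z':d_m(z,z')\le a\}$.

\begin{definition}[Light box]\label{light}
The weight of a curve is the sum of $l(i,j)$ over all cells that it meets. For a box $B$, let $W(B)$ be the largest weight of the graph of a continuous monotone function on an interval, among all such graphs contained in $B$. We call $B$ \emph{$m$-light} if $W(B)\le\eps^2F^2L_m^2/2$.
\end{definition}

A box contained in an $m$-light box is $m$-light.

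\begin{lem}\label{steep}
Let $B$ be $m$-light and $\mu\ge\eps L_m$. If $h$ is a $C^1$ function on an interval $J$ with $|h'|\ge\mu$, then
\[
\int_{\{x\in J:\ (x,h(x))\in B\}}\beta(x,h(x))\,dx\le\mu .
\]
\end{lem}

\begin{proof}
The function $h$ is monotone, so the domain of integration is an interval. The graph stays in any one cell for a length at most $2/(F\mu)$. By \eqref{dom}, the integral is at most $2W(B)/(F^2\mu)\le\eps^2L_m^2/\mu\le\mu$.
\end{proof}

\section{An a priori estimate along light paths}

\begin{definition}[Light path]
A \emph{light path of order $M\ge0$} is a function $\xi:[0,L_{M+1}^2]\to\R$ such that
\begin{enumerate}
\item $|\xi|\le L_M/2$ and $|\xi(y)-\xi(y')|\le\kappa|y-y'|^{1/2}$ for all $y,y'$;
\item $B_m((\xi(y),y),8)$ is $m$-light for all $y$ and all $0\le m\le M+2$.
\end{enumerate}
\end{definition}

\begin{lem}\label{barrier}
Suppose that there is a light path of order $M$. If $L_M^2\le T\le L_{M+1}^2$ and $N\ge3\sqrt{T/\gamma}$, then
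\[
u^N(0,T)\ge F\big((1-6\gamma)T-2\big).
\]
\end{lem}

\begin{proof}
Put $V:=1-5\gamma$ and $X(t):=\xi(Vt)$. For $n\in\Z^*$ define
\[
\Psi_n(x,t):=Vt-1-\gamma\big(n-X(t)\big)^2-\gamma(x-n)^2,\qquad\Psi:=\max_{n\in\Z^*}\Psi_n .
\]
The tip of each $\Psi_n$ lies between two columns of obstacles. We claim that $v>\Psi$ on $[-N,N]\times[0,T]$. This proves the lemma, because $|X|\le\sqrt T/2$ gives $\Psi_{1/2}(0,T)\ge(1-6\gamma)T-2$.

\medskip\noindent{\bf Step 1: The first contact.}
Suppose that the claim fails. Since $\Psi<0$ for $t\le1$, there are $t_0\in(1,T]$, $x_0$ and $n$ such that $v\ge\Psi$ for $t\le t_0$ and
\[
v(x_0,t_0)=\Psi(x_0,t_0)=\Psi_n(x_0,t_0).
\]
Set
\[
X_0:=X(t_0),\qquad R:=\max(|x_0-n|,\,d/2),\qquad r:=\frac{\gamma R}{10},\qquad\mu:=\frac{\gamma r}{10}.
\]
As $n$ attains the maximum, it is a point of $\Z^*$ nearest to $(x_0+X_0)/2$. Therefore
\[
|n-X_0|\le R+1\le3R/d .
\]
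From $v\ge0$ we get $R\le\sqrt{t_0/\gamma}$. Hence $r^2<t_0$ and
\[
|x_0|+r\le\tfrac12\sqrt T+2R+1+r<3\sqrt{T/\gamma}\le N .
\]
So the cylinder $Z:=I\times[t_0-r^2,t_0]$, with $I:=[x_0-r,x_0+r]$, lies in $(-N,N)\times(0,T]$.

\medskip\noindent{\bf Step 2: The force must be large.}
Freeze the path, and let
\[
P(x,t):=Vt-1-\gamma(n-X_0)^2-\gamma(x-n)^2 .
\]
On $Z$ we have $|X(t)-X_0|\le\kappa r$. By \eqref{const},
\[
|P-\Psi_n|\le\gamma\kappa r\Big(\frac{6R}d+\kappa r\Big)=\gamma r^2\Big(\frac15+\kappa^2\Big)\le\frac{\gamma r^2}4 .
\]
In particular $v\ge P-\gamma r^2/4$ on $Z$. Consider
\[
w:=P-v+\gamma\Big(\frac{r^2}2-(x-x_0)^2-(t_0-t)\Big).
\]
Then $w\le\frac34\gamma r^2$ on $Z$, $w<0$ on the parabolic boundary of $Z$, and $w(x_0,t_0)=\gamma r^2/2$. Since $V+5\gamma=1$, \eqref{resc} gives $w_t-w_{xx}=\beta(x,v)$.

Extend $w_+$ by zero to $\R\times[t_0-r^2,t_0]$. By Kato's inequality it is a subsolution of the heat equation with source $\beta(x,v)\chi_{\{w>0\}}$ and zero initial data. Let
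\[
\sigma(t):=\int_{\{x\in I:\ w(x,t)>0\}}\beta(x,v(x,t))\,dx .
\]
The heat kernel at time $s$ is at most $(4\pi s)^{-1/2}$, so Duhamel's formula yields
\[
\frac{\gamma r^2}2\le\frac r{\sqrt\pi}\,\sup_t\sigma(t).
\]
We shall obtain a contradiction by showing that
\begin{equation}\label{goal}
\sigma(t)\le6\mu=0.6\,\gamma r\qquad\text{for all }t\in[t_0-r^2,t_0].
\end{equation}

\medskip\noindent{\bf Step 3: Localisation.}
Let $m\ge0$ be minimal with $L_m\ge R$. As $R\le L_{M+1}/\sqrt\gamma$, we have $m\le M+2$. Moreover $L_m\le KR$, also when $m=0$, so that $\mu=\gamma^2R/100\ge\eps L_m$.

On $Z$ we have $|x-X_0|\le2R+1+r\le4L_m$ and
\[
v\ge Vt_0-r^2-1-\gamma(R+1)^2-\gamma(R+r)^2-\gamma r^2/4\ge Vt_0-3L_m^2 .
\]
Where $w>0$, we also have $v<P+\gamma r^2/2\le Vt_0+L_m^2$. Hence all points $(x,v(x,t))$ that contribute to $\sigma(t)$ lie in the $m$-light box $B_m((X_0,Vt_0),8)$. By Lemma \ref{steep}, a subinterval of $I$ on which $|v_x(\cdot,t)|\ge\mu$ contributes at most $\mu$ to $\sigma(t)$.

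\medskip\noindent{\bf Step 4: Contact near a tip.}
If $|x_0-n|\le d/2$, then $|x-n|<d$ on $I$. Thus $I$ meets no column of obstacles, and $\sigma=0$.

\medskip\noindent{\bf Step 5: Contact on a flank.}
Now let $|x_0-n|=R$, and by symmetry $x_0>n$. Fix $t$. If $v_x<-\mu$ on all of $I$, then $\sigma(t)\le\mu$ by Step 3. Otherwise, let $x_1$ be the leftmost point of $I$ with $v_x\ge-\mu$. The interval $[x_0-r,x_1]$ contributes at most $\mu$.

To the right of $x_1$, the bound $v_{xx}\ge-1$ gives $v_x\ge-\mu-2r$. There
\[
w_x\le-2\gamma(R-r)+2\gamma r+\mu+2r\le-2\gamma R+3r\le-\gamma R .
\]
Since $w\le\gamma r^2$ and $r^2/R=\mu$, we have $w\le0$ to the right of $x_3:=\min(x_1+\mu,\,x_0+r)$.

Let $x_2$ be the leftmost point of $[x_1,x_3]$ with $v_x\ge2\mu$, or $x_2:=x_3$ if there is none. From $\beta\le v_{xx}+1$ we get
\[
\int_{x_1}^{x_2}\beta(x,v)\,dx\le v_x(x_2)-v_x(x_1)+\mu\le4\mu .
\]
Finally, if $x_2<x_3$, then $v_x\ge2\mu-(x_3-x_2)\ge\mu$ on $[x_2,x_3]$. This interval contributes at most $\mu$. Adding the three contributions gives \eqref{goal}.
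\end{proof}

\section{Probabilistic Estimates}

\subsection{Existence of light paths}
In this subsection the constants may also depend on $\gamma$.

\begin{lem}\label{lpp}
If $F\ge C(1+\Lambda)$, then for all $m\ge0$ and $z\in\R^2$
\[
\P\big(B_m(z,10)\text{ is not $m$-light}\big)\le p_m:=CFL_m^3\,\E\min\Big(1,\frac l{F^2L_m^2}\Big)^2 .
\]
Moreover $p_m\le CA^2/F^2$, and $\sum_mp_m<\infty$ if $\E\,l^{3/2}<\infty$.
\end{lem}

\begin{proof}
Write $L:=L_m$, $H:=FL^2$ and $s_0:=F^2L^2$. We return to the original coordinates. There the box has width $20L$ and height $20H$, and it meets at most $CLH$ cells. Let $W'$ be defined like $W$, with $\min(l(i,j),s_0)$ in place of $l(i,j)$. Since $\eps<1$, the box is light as soon as $W'\le\eps^2s_0/2$.

\medskip\noindent{\bf Step 1: The mean.}
For $s>0$, let $\mathcal N(s)$ be the largest number of cells with $l(i,j)>s$ that are met by one monotone graph in the box. Let $\rho:=\P(l>s)$, which we may assume to be positive, and $b:=\max(1,(\rho FL)^{-1/2})$. We claim that
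\begin{equation}\label{count}
\E\,\mathcal N(s)\le CHb\rho\le CH\Big(\rho+\sqrt{\rho/(FL)}\Big).
\end{equation}
If $b\ge L$, this follows by counting all cells that meet the box.

If $b<L$, tile the plane by half-open blocks of width $b$ and height $bFL$. Both sides are at least $1$, and a block contains at most $4b^2FL$ lattice sites. A monotone graph in the box passes through a sequence of at most $CL/b$ neighbouring blocks. There are at most $C(L/b)^2$ choices for the first block, and so at most $e^{CL/b}$ such sequences. The centres of the cells met by the graph lie in these blocks or in their neighbours, hence in a set of at most $CbH$ sites determined by the sequence. Thus $\mathcal N(s)$ is bounded by the maximum of $e^{CL/b}$ binomial variables, each with mean at most $CbH\rho$. By Jensen's inequality,
\[
\E\,\mathcal N(s)\le\log\E\,e^{\mathcal N(s)}\le CL/b+CbH\rho .
\]
As $b^2FL\rho\ge1$, we have $L/b\le bH\rho$, and \eqref{count} follows.

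Now $W'\le\int_0^{s_0}\mathcal N(s)\,ds$ and $\sqrt\rho\le As^{-3/4}$. Therefore
\[
\E\,W'\le CH\Big(\E\,l+4A\,s_0^{1/4}(FL)^{-1/2}\Big)\le CH\Lambda .
\]
Since $s_0=FH$, this is at most $\eps^2s_0/4$ when $F\ge C\Lambda$.

\medskip\noindent{\bf Step 2: The variance.}
The variable $W'$ is a $1$-Lipschitz function of each truncated strength. The Efron--Stein inequality gives $\operatorname{Var}W'\le CLH\,\E\min(l,s_0)^2$. The first assertion now follows from Chebyshev's inequality. The other two follow from
\[
\E\min(1,l/s_0)^2=\int_0^12s\,\P(l>ss_0)\,ds\le4A^2s_0^{-3/2}
\]
and from the bound $\sum_mL_m^3\min(1,a/L_m^2)^2\le Ca^{3/2}$, valid for $a\ge0$.
\end{proof}

\begin{lem}\label{path}
Let $F\ge C(1+\Lambda)$. For each $M\ge0$ there is an event $E_M$ on which a light path of order $M$ exists, with $\P(E_M^c)\le CA^2/F^2$. If $\E\,l^{3/2}<\infty$, then $\sum_M\P(E_M^c)<\infty$.
\end{lem}

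\begin{proof}
{\bf Step 1: Good and bad points.}
Let $\mathcal G_m:=L_m\Z\times L_m^2\Z$. A point $z\in\mathcal G_m$ is \emph{$m$-bad} if one of the following holds:
\begin{itemize}
\item the box $B_m(z,10)$ is not $m$-light;
\item $m\ge1$, and $B_m(z,10)$ contains two $(m-1)$-bad points $z',z''$ with $d_{m-1}(z',z'')>30$.
\end{itemize}
Otherwise $z$ is \emph{$m$-good}. By induction, this depends only on the cells that meet $B_m(z,12)$. A cell has $d_m$-diameter at most $2$, so two points at $d_m$-distance greater than $30$ are $m$-bad independently. Hence $q_m:=\sup_z\P(z\text{ is $m$-bad})$ satisfies
\[
q_0\le p_0,\qquad q_m\le p_m+C_Kq_{m-1}^2,\qquad C_K:=(21^2K^3)^2 .
\]
Let $p:=\sup_mp_m$. By Lemma \ref{lpp} we may assume that $4C_Kp\le1$. Induction gives $q_m\le2p$. Then $q_m\le p_m+q_{m-1}/2$, and so $\sum q_m\le2\sum p_m$.

Put $Y:=[0,L_{M+1}^2]$. Let $E_M$ be the event that, for $m=M,M+1,M+2$, all points of $\mathcal G_m$ within $d_m$-distance $3$ of $\{0\}\times Y$ are $m$-good. Then $\P(E_M^c)\le C(q_M+q_{M+1}+q_{M+2})$, which gives both probability bounds.

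\medskip\noindent{\bf Step 2: Detours.}
On $E_M$ we construct functions $\xi_m:\R\to\R$, for $m=M+2,\dots,0$, such that
\begin{itemize}
\item[(a)] $\xi_m$ has Lipschitz constant at most $1/(5L_m)$;
\item[(b)] all points of $\mathcal G_m$ within $d_m$-distance $3$ of $\Gamma_m:=\{(\xi_m(y),y):y\in Y\}$ are $m$-good.
\end{itemize}
We start with $\xi_{M+2}=\xi_{M+1}=\xi_M=0$. Suppose that $\xi_m$ is given, $1\le m\le M$. Let $\mathcal B$ be the finite set of $(m-1)$-bad points within $d_m$-distance $1$ of $\Gamma_m$.

Suppose that the heights of $z',z''\in\mathcal B$ differ by at most $3L_m^2$. Then (a) gives $d_m(z',z'')\le3$. By (b) there is an $m$-good point $z$ with $d_m(z,z')\le3/2$. Both points lie in $B_m(z,10)$, so $d_{m-1}(z',z'')\le30$.

Choose a maximal family of points $(x_s,y_s)\in\mathcal B$ whose heights differ pairwise by more than $3L_m^2$. By the preceding paragraph, every point of $\mathcal B$ is within $d_{m-1}$-distance $30$ of one of them.

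For each $s$ with $|x_s-\xi_m(y_s)|\le50L_{m-1}$, take the function which equals $100L_{m-1}$ for $|y-y_s|\le L_m^2/2$, vanishes for $|y-y_s|\ge L_m^2$, and is affine in between. These functions have disjoint supports. Let $\zeta_m$ be their sum, and put $\xi_{m-1}:=\xi_m+\zeta_m$. Then
\begin{equation}\label{zeta}
|\zeta_m|\le\frac{100L_m}K,\qquad|\zeta_m'|\le\frac{200}{KL_m},
\end{equation}
and (a) holds for $\xi_{m-1}$.

For any $s$ and $|y-y_s|\le33L_{m-1}^2$ we have $|\xi_m(y)-\xi_m(y_s)|\le L_{m-1}$. Whether or not a detour was made at $y_s$, it follows that $|\xi_{m-1}(y)-x_s|\ge49L_{m-1}$. So each $(x_s,y_s)$ has $d_{m-1}$-distance greater than $33$ from $\Gamma_{m-1}$. Hence no point of $\mathcal B$ is within $d_{m-1}$-distance $3$ of $\Gamma_{m-1}$. On the other hand, an $(m-1)$-bad point that close to $\Gamma_{m-1}$ would be within $d_m$-distance $103/K\le1$ of $\Gamma_m$, and would belong to $\mathcal B$. This proves (b) for $\xi_{m-1}$.

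\medskip\noindent{\bf Step 3: The path.}
Let $\xi:=\xi_0=\sum_{m=1}^M\zeta_m$. By \eqref{zeta},
\[
|\xi-\xi_m|\le200L_m/K\le L_m/2\qquad\text{for all }m,
\]
and in particular $|\xi|\le L_M/2$. With $a:=|y-y'|^{1/2}$ we also get
\[
|\xi(y)-\xi(y')|\le\sum_{L_m\le a}\frac{100L_m}K+\sum_{L_m>a}\frac{200a^2}{KL_m}\le\frac{600a}K\le\kappa a .
\]
Finally, let $y\in Y$ and $m\le M+2$. A point $z\in\mathcal G_m$ nearest to $(\xi_m(y),y)$ is $m$-good by (b), and $d_m(z,(\xi(y),y))\le1$. So $B_m((\xi(y),y),8)$ lies in the $m$-light box $B_m(z,10)$.
\end{proof}

\subsection{Blocking by traps}
We use Lipschitz percolation \cite[Theorem 1]{DDGHS} in the following form. If the sites of $\Z^2$ are open independently with probability greater than $15/16$, then almost surely there is $h:\Z\to\N$ such that $(a,h(a))$ is open and $|h(a+1)-h(a)|\le1$ for all $a$.

\begin{lem}\label{block}
Let $F\ge1$ and $C_2:=5\cdot10^4$. If $k^2\pi_k\ge C_2F^2$ for some integer $k\ge200F$, then the interface is almost surely pinned.
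\end{lem}

\begin{proof}
Let $n:=\lfloor k/(200F)\rfloor\ge k/(400F)$. Call $(a,a')\in\Z^2$ open if there is a $k$-trap $(i,p)$ with
\[
10na\le i<10n(a+1),\qquad p\in k\Z,\qquad nka'\le p<nk(a'+1).
\]
There are $10n^2$ candidates, and all of them involve disjoint sets of obstacles. So sites are closed independently, with probability at most $\exp(-10n^2\pi_k)\le\exp(-C_2/16000)<1/16$.

Take $h$ as above and a trap for each site $(a,h(a))$. Let $\bar x_a$, $\bar y_a\ge0$ and $S_a$ be given by Lemma \ref{trap}, and restrict $S_a$ to $|x-\bar x_a|\le200n$. These intervals form a locally finite cover of $\R$. At an endpoint $x=\bar x_a\pm200n$ we have $S_a(x)\ge\bar y_a+99nk$. At the same point $|x-\bar x_{a\pm20}|<10n$, and $\bar y_{a\pm20}\le\bar y_a+21nk$. Hence
\[
S_{a\pm20}(x)\le\bar y_a+31nk<S_a(x).
\]
So no $S_a$ attains the minimum $S:=\min_aS_a$ near the ends of its interval. Locally, $S$ is therefore the minimum of finitely many supersolutions. It is a nonnegative, locally Lipschitz weak supersolution on $\R$. By comparison $u^N\le S$ for all $N$, and so $u\le S$.
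\end{proof}

\section{Final Argumentation}

\subsection{Proof of Theorem \ref{thmvel}}
Choose $\gamma:=\min(1/10,(1-\theta)/6)$. Since $u\ge u^N$, Lemma \ref{barrier} shows that on $E_M$
\[
u(0,t)\ge F(\theta t-2)\qquad\text{for all }t\in[L_M^2,L_{M+1}^2].
\]
For $t\le1$ this bound is trivial. Lemma \ref{path} now gives the probability estimate in (1). After enlarging $C_\theta$, we have $\P(E_M)\ge1/2$ for all $M$. Then infinitely many $E_M$ occur with probability at least $1/2$. As $V_+$ is deterministic, $V_+\ge\theta F$.

If $\E\,l^{3/2}<\infty$, then almost surely $E_M$ occurs for all large $M$, by the Borel--Cantelli lemma. This proves (2).

For (3), fix $F>0$ and $0<\eta<1/(2F)$. For $k=2^s$, $s\in\N$, consider the sites with $|i|\le\eta k$ and $\eta k^2/4<j\le\eta k^2$. These sets are disjoint, and for large $k$ they contain at least $c\eta^2k^3$ sites. The assumption $\E\,l^{3/2}=\infty$ means that $\sum_s8^s\,\P(l\ge C_14^s)=\infty$. By the second Borel--Cantelli lemma, almost surely there are infinitely many $k$ for which one of these sites has $l(i,j)\ge C_1k^2$. Then $(i,j-1/2)$ is a $k$-trap.

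For such a $k$, sufficiently large, the function $S$ of Lemma \ref{trap} is nonnegative and its domain contains $0$. At both ends of the domain $S\ge k^2/(4F)$. Since $u\le Ft$, comparison gives $u\le S$ up to the time $t_k:=k^2/(4F^2)$. Thus
\[
u(0,t_k)\le\bar y+k|\bar x|\le2\eta k^2+2k .
\]
Hence $V_-(F)\le8\eta F^2$, and we let $\eta\to0$.\qed

\subsection{Proof of Theorem \ref{main}}
The upper bound follows from Theorem \ref{thmvel}(1) with $\theta=1/2$. For the lower bound it suffices to show that $\Lambda\le CF$ whenever $F\ge1$ and $F>F_c$.

For such $F$, put $k_0:=\lceil400F\rceil$ and $r_0:=C_1k_0^2$. By Lemma \ref{block},
\[
\pi_k<C_2F^2/k^2<1/2\qquad\text{for all }k\ge k_0 .
\]
One obstacle of strength $C_1k^2$ makes a $k$-trap, so $1-\exp(-k\,\P(l\ge C_1k^2))\le\pi_k$. This gives $\P(l\ge C_1k^2)\le2C_2F^2/k^3$, and therefore
\begin{equation}\label{tail}
\P(l>r)\le CF^2r^{-3/2}\qquad\text{for }r\ge r_0 .
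\end{equation}

Next, let $\Sigma$ be a sum of $k_0$ independent copies of $\min(l,r_0)$. Then $\P(\Sigma\ge r_0)\le\pi_{k_0}<1/2$ and $\operatorname{Var}\Sigma\le r_0\E\,\Sigma$. If $\E\,\Sigma\ge4r_0$, Chebyshev's inequality would give $\P(\Sigma<r_0)\le4/9$, which is impossible. Hence $\E\min(l,r_0)\le4r_0/k_0\le CF$. Together with \eqref{tail} this yields $\E\,l\le CF$.

For $r\le r_0$ we now have $r^{3/2}\P(l>r)\le r_0^{1/2}\,\E\,l\le CF^2$. With \eqref{tail} we conclude that $A\le CF$.\qed

\subsection{Proof of Theorem \ref{thmdir}}
The upper bound in \eqref{profile} follows from $U''\ge-F$. It suffices to prove the lower bound for the minimal solution $U_N$. Take $\gamma=1/10$ and $T:=N^2/90$, and choose $M$ with $L_M^2\le T<L_{M+1}^2$. We show that the bound holds on $E_M$. Both assertions then follow from Lemma \ref{path} and the Borel--Cantelli lemma.

Let $v:=U_N/F$ and $\mu:=N/1000$. Then $v''=\beta(x,v)-1$, and by Lemma \ref{barrier}
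\[
v(0)\ge N^2/225-2\ge3\mu N .
\]
Since $N\le10L_{M+1}$ and $0\le v\le N^2/2$, the graph of $v$ lies in the $(M+2)$-light box $B_{M+2}((\xi(0),0),8)$. Also $\eps L_{M+2}=L_M/10^4\le\mu$.

Let $x_1$ be the largest point of $[-N,0]$ with $v'(x_1)\ge2\mu$. It exists by the mean value theorem. On $[x_1,0]$ we have $v\ge v(0)-2\mu N\ge\mu N$.

On $[-N,x_1]$ we have $v'>\mu$. Indeed, otherwise there is $x<x_1$ with $v'(x)=\mu$ and $v'\ge\mu$ on $[x,x_1]$. Lemma \ref{steep} then gives the contradiction
\[
\mu\le v'(x_1)-v'(x)=\int_x^{x_1}\beta(s,v(s))\,ds-(x_1-x)<\mu .
\]
Thus $v(x)\ge\mu(N-|x|)$ on $[-N,0]$. The interval $[0,N]$ is treated in the same way.\qed

\subsection{Proof of Corollary \ref{poisson}}
If the upper limit is infinite, pinning for every $F$ is the case $n=1$ of the main theorem of \cite[Section 3]{DJS}. So assume that $A<\infty$. Replacing $u$ by $\lambda^{-1}u(\lambda x,\lambda^2t)$, we may suppose that $r_1\le1/2$.

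Extend the Poisson process to the whole plane. Let $\tilde l(i,j)$ be $\sup\varphi$ times the total strength of the points in the unit square centred at $(i,j)\in\Z\times\Z^*$. These variables are independent and identically distributed, and \eqref{dom} holds with $\tilde l$ in place of $l$. If $\nu$ is the Poisson number of points in a square, a union bound gives
\[
\P(\tilde l>r)\le(\sup\varphi)^{3/2}A^2\,\E[\nu^{5/2}]\,r^{-3/2}.
\]
Moreover $f(x,0)=0$, and $f$ is stationary and ergodic under integer shifts in $x$. Therefore Sections 3.1, 3.3, 4 and 5.1 apply, with $\gamma=1/10$ and $d:=1/2$. The only exception is Step 4 of Lemma \ref{barrier}, where the gaps between the columns were used.

To replace that step, require in addition that every cell meeting a $0$-light box has $\tilde l(i,j)\le\gamma F/40$. A box $B_0(z,10)$ meets at most $CF$ cells, so this increases $p_0$ by $O(F^{-1/2})$. In Step 4 we have $m=0$. Each point lies in at most nine cells, so $\beta\le9\gamma/40$ at all points that contribute to $\sigma(t)$, by Step 3. Hence $\sigma(t)\le0.45\,\gamma r$, and \eqref{goal} holds.

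For large $F$, the proof of Lemma \ref{path} still gives $\P(E_M)\ge1/2$ for all $M$. As in Section 6.1 we obtain $V_+(F)>0$, so the interface is not pinned.\qed

\end{document}
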